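\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Divergence of wavelet packet series]{The Failure of Carleson's Theorem for Wavelet Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the wavelet packet series of a continuous function, summed in the natural order, can diverge unboundedly almost everywhere. This happens for real band-limited dyadic wavelets with any prescribed polynomial decay. It happens in every real, well localized dyadic multiresolution analysis, including those of Haar, Daubechies and Meyer, after an arbitrarily small change of the phase of the wavelet. It also happens for compactly supported wavelets of any finite smoothness, with dilation a large power of two. In each case the divergence holds for a generic continuous function. All three results come from one criterion, which involves only pairs of periodized packets.
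\end{abstract}
\maketitle
\tableofcontents

\section{\label{Intro}Introduction}
The wavelet packets of Coifman, Meyer and Wickerhauser \cite{CMW} decompose $L^2(\R)$ into an orthogonal sequence of shift invariant spaces $U_0,U_1,\dots$, each with one generator. Let $S_N$ be the projection onto the sum of the first $N$ of them. On the Fourier side this chain of projections behaves well. By sections 2 and 5 of Dutkay's paper \cite{Du}, its range functions and local trace functions converge almost everywhere, and so $\widehat{S_Nf}\to\widehat f$ almost everywhere for every $f\in L^2(\R)$. We ask whether $S_Nf\to f$ almost everywhere.

There are good reasons to expect this. The packets of the Haar wavelet are the Walsh functions, for which the statement is Billard's theorem \cite{Bi}. For the Shannon wavelet it is Carleson's theorem \cite{Ca}. Nielsen \cite{N1}, \cite{N2} extended these two cases to nonstationary packets based on the Haar and Shannon filters; this is the closest earlier work. Wavelet expansions themselves converge almost everywhere under mild decay conditions \cite{KKR}.

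The negative results known to us concern other properties. Packets can have poor frequency localization \cite{CMW}, \cite{Se}. The Daubechies packets do not form a basis of $L^p$ for $p\neq2$, as conjectured in \cite{NZ} and recently proved in \cite{N3}. Saliani \cite{Sa} used the local trace function to show that a dyadic partition with a null exceptional set need not give a packet basis. None of this decides pointwise convergence in $L^2$. Neither does Olevskii's theorem on divergence for general complete systems \cite{Ol}, since it requires a rearrangement.

We prove that the answer is negative, even for continuous functions. We obtain $\sup_N|S_Nf(x)|=\infty$ almost everywhere, for a generic continuous $f\in L^2(\R)$, in three situations:
\begin{enumerate}
\item for a real band-limited dyadic wavelet with the usual high-pass filter and any prescribed polynomial decay (theorem \ref{thband});
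\item for an arbitrarily small $\ell^1$ perturbation of any real, well localized dyadic multiresolution wavelet, within the same multiresolution analysis (theorem \ref{thevery});
\item for real compactly supported $C^r$ wavelets with dilation $2^k$, $k$ large (theorem \ref{thcompact}).
\end{enumerate}
The same holds for the periodized packets on the circle. We do not decide the question for the unperturbed dyadic Daubechies and Meyer packets, and we have no dyadic example that decays faster than every power.

The mechanism is simple. Suppose two packets are obtained from two disjointly supported functions by a rotation through a small angle $\theta$. In a product of $n$ such factors, the energy that leaves the original supports is of order $n\theta^2$, but the partial sums are displaced by an amount of order $n\theta$. For $n\approx\theta^{-2}$ they are about $1/\theta$ times larger than the function. This contrast between $n\theta$ and $n\theta^2$ is familiar from the quantum Zeno effect. Two other ingredients are classical: the asymptotic independence of lacunary dilates, and the use of independent copies to pass from the failure of a weak type inequality to divergence, in the spirit of \cite{St}.

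Section \ref{periodized} shows that products of packets are limits of packets. Section \ref{product} estimates the partial sums of such products. In section \ref{divergence} we deduce a criterion for divergence (theorem \ref{thcriterion}), and in section \ref{wavelets} we construct wavelets that satisfy it.

We first fix the notation and state the known results that we use. We write $\T=\R/\Z$, $|E|$ for Lebesgue measure, and
$$\widehat f(t)=\int_\R f(x)e^{-2\pi ixt}\,dx,\qquad \|f\|_*=\operatorname*{ess\,sup}_{x}\sum_{k\in\Z}|f(x-k)|.$$

\begin{definition}\label{defsystem}
Let $A\geq2$ be an integer. A \emph{wavelet system} with dilation $A$ consists of real functions $\psi^0=\varphi,\psi^1,\dots,\psi^{A-1}$ with $\|\psi^i\|_*<\infty$, such that $\varphi$ is an orthonormal scaling function of a multiresolution analysis $(V_j)$ with dilation $A$, $\widehat\varphi(0)=1$, and the integer translates of $\psi^0,\dots,\psi^{A-1}$ form an orthonormal basis of $V_1$.

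Then $\psi^i(x)=\sum_kc^i_k\varphi(Ax-k)$ with $c^i\in\ell^1(\Z)$. The \emph{filters} are the functions $m_i(t)=A^{-1}\sum_kc^i_ke^{-2\pi ikt}$, and the \emph{wavelet packets} are given by
$$w_0=\varphi,\qquad w_{An+i}(x)=\sum_kc^i_kw_n(Ax-k),\quad(n\geq0,\ 0\leq i<A).$$
We denote by $U_n$ the shift invariant space generated by $w_n$, and by $S_N$ the orthogonal projection onto $U_0\oplus\dots\oplus U_{N-1}$.
\end{definition}

The first statement below is the splitting lemma (see \cite{CMW} and chapter 10 of \cite{Da}). The second is due to Mallat \cite{Ma}.

\begin{theorem}\label{thknown}
(i) The functions $w_n(\cdot-k)$, $n\geq0$, $k\in\Z$, form an orthonormal basis of $L^2(\R)$. The map $f\mapsto f(A\,\cdot)$ takes $U_n$ onto $\bigoplus_{0\le i<A}U_{An+i}$.

(ii) Let $m_0\in C^2(\T)$ satisfy $m_0(0)=1$ and $|m_0(t)|^2+|m_0(t+\frac12)|^2=1$, and have no zeros in $[-\frac14,\frac14]$. Then $\widehat\varphi(t)=\prod_{j\geq1}m_0(t/2^j)$ defines an orthonormal scaling function for the dilation $2$. An associated orthonormal wavelet is given by $\widehat\psi(2t)=m_1(t)\widehat\varphi(t)$, where
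\begin{equation}\label{equsual}
m_1(t)=e^{-2\pi it}\,\overline{m_0(t+\tfrac12)}.
\end{equation}
\end{theorem}

We also need the inequalities of Rademacher--Menshov (see \cite{KS}) and of Bernstein.

\begin{theorem}\label{thineq}
(i) If $g_1,\dots,g_m$ are orthogonal in $L^2(\T)$, then
$$\Big\|\max_{j\leq m}|g_1+\dots+g_j|\Big\|_2\leq(2+\log_2m)\,\|g_1+\dots+g_m\|_2.$$

(ii) Let $Z$ be a finite sum of independent real random variables, each of mean zero and bounded by $B$. If $Z$ has variance at most $V$, then
$$\mathbb P(|Z|>t)\leq2\exp\Big(-\frac{t^2}{2V+2Bt/3}\Big),\quad(t>0).$$
\end{theorem}

\section{\label{periodized}The periodized packets}
In this section we fix a wavelet system and study the functions
$$W_n(x)=\sum_{k\in\Z}w_n(x-k),\quad(x\in\T).$$
By induction $\|w_n\|_*<\infty$, so $W_n$ is bounded. Its Fourier coefficients are $\widehat w_n(q)$, $q\in\Z$. For $F\in L^2(\T)$ we put $s_NF=\sum_{n<N}\ip{F}{W_n}W_n$.

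Write $n=\sum_{j\geq1}d_jA^{j-1}$ in base $A$, and let $M_{n,\ell}(t)=\prod_{j=1}^\ell m_{d_j}(t/A^j)$. This function has period $A^\ell$, and the definition of the packets gives
\begin{equation}\label{eqsplit}
\widehat w_{n+A^\ell p}(t)=M_{n,\ell}(t)\,\widehat w_p(t/A^\ell),\quad(0\leq n<A^\ell,\ p\geq0).
\end{equation}
Take $p=0$. Since $\widehat\varphi$ is continuous and $\widehat\varphi(0)=1$, we have, uniformly on bounded sets,
\begin{equation}\label{eqproduct}
\widehat w_n(t)=\lim_{\ell\to\infty}M_{n,\ell}(t)=\prod_{j\geq1}m_{d_j}(t/A^j).
\end{equation}
The next fact is well known, and we include its short proof.

\begin{proposition}\label{propbasis}
The functions $W_n$ form an orthonormal basis of $L^2(\T)$, and $W_0=1$.
\end{proposition}
\begin{proof}
We have $\ip{W_n}{W_p}=\sum_k\ip{w_n}{w_p(\cdot-k)}=\delta_{np}$. The function $W_0$ has mean $1$ and norm $1$, so it equals $1$. By (\ref{eqsplit}) and a dimension count, the $W_n$ with $n<A^\ell$ span all the functions with Fourier coefficients $c(q)\widehat\varphi(q/A^\ell)$, where $c$ has period $A^\ell$. Let $c$ be the indicator of $q_0+A^\ell\Z$. Since $\widehat\varphi(q_0/A^\ell)\to1$ and $\sum_k|\widehat\varphi(t+k)|^2\leq1$ for all $t$, the resulting functions converge to $e^{2\pi iq_0x}$.
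\end{proof}

\begin{proposition}\label{proprefine}
{\bf [Refinement]} If $0\leq n<A^\ell$ and $p\geq0$, then
$$W_{n+A^\ell p}(x)=\sum_{k\in\Z}h_n(k)w_p(A^\ell x-k),\qquad h_n(k)=\int_\R W_n\Big(\frac{y+k}{A^\ell}\Big)\varphi(y)\,dy.$$
In particular $\|W_{n+A^\ell p}\|_\infty\leq\|\varphi\|_1\|w_p\|_*\|W_n\|_\infty$.
\end{proposition}
\begin{proof}
By (\ref{eqsplit}) there is $c\in\ell^1(\Z)$, independent of $p$, with $w_{n+A^\ell p}(x)=\sum_kc_kw_p(A^\ell x-k)$. The case $p=0$ gives $c_k=\int w_n((y+k)/A^\ell)\varphi(y)\,dy$. Now periodize.
\end{proof}

A \emph{word} is a tuple $\bn=(n_1,\dots,n_d)$ of nonnegative integers. We put
$$W_\bn(x_1,\dots,x_d)=\prod_{i=1}^dW_{n_i}(x_i),\qquad N_\ell(\bn)=\sum_{i=1}^dn_iA^{\ell(d-i)},$$
and we define $\pi_\ell:\T\to\T^d$ by $\pi_\ell(x)=(A^{\ell(d-1)}x,\dots,A^\ell x,x)$. On a finite set of words of length $d$, and for large $\ell$, the map $N_\ell$ takes the lexicographic order to the usual order of the integers.

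\begin{proposition}\label{propindep}
{\bf [Independence]} Let $\ell\to\infty$.

(i) The joint distribution on $\T$ of finitely many functions $W_\bn\circ\pi_\ell$ converges to the joint distribution on $\T^d$ of the functions $W_\bn$.

(ii) For every word $\bn$, $\|W_{N_\ell(\bn)}-W_\bn\circ\pi_\ell\|_2\to0$.
\end{proposition}
\begin{proof}
If $G(x_1,\dots,x_d)=\prod g_i(x_i)$ with bounded $g_i$, then
\begin{equation}\label{eqequi}
\int_\T G\circ\pi_\ell\longrightarrow\int_{\T^d}G.
\end{equation}
For trigonometric polynomials the two integrals are equal when $\ell$ is large. The general case follows by taking Fej\'er means, since each coordinate of $\pi_\ell$ preserves the measure. Thus all mixed moments of the uniformly bounded functions in (i) converge, which proves (i).

Fix integers $q_1,\dots,q_d$ and let $q=\sum q_iA^{\ell(d-i)}$. Modulo $A^\ell$ we have $q/A^{\ell(d-i)}\equiv q_i+y_i$ with $y_i\to0$. By (\ref{eqsplit}) and (\ref{eqproduct}),
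$$\widehat w_{N_\ell(\bn)}(q)=\widehat\varphi(q/A^{\ell d})\prod_iM_{n_i,\ell}(q_i+y_i)\longrightarrow\prod_i\widehat w_{n_i}(q_i).$$
Hence $\ip{W_{N_\ell(\bn)}}{P\circ\pi_\ell}\to\ip{W_\bn}{P}$ for every trigonometric polynomial $P$ on $\T^d$. By (\ref{eqequi}), $\|(W_\bn-P)\circ\pi_\ell\|_2\to\|W_\bn-P\|_2$, and this limit can be made arbitrarily small. So the scalar product of $W_{N_\ell(\bn)}$ and $W_\bn\circ\pi_\ell$ tends to $1$. Their norms also tend to $1$, and (ii) follows.
\end{proof}

\section{\label{product}The product system}
This section contains the estimate that causes the divergence. No wavelets are involved. Let $u_0,u_1$ be bounded real orthonormal functions on $\T$, and let $E\subset\T$ be measurable. Put
$$\varepsilon=\int_{E^c}u_0^2+\int_Eu_1^2,\qquad\gamma=\int_Eu_0u_1=-\int_{E^c}u_0u_1.$$
With $h=(u_0+u_1)/\sqrt2$, consider the unit vector of $L^2(\T^n)$
\begin{equation}\label{eqf}
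f(x)=\prod_{i=1}^nh(x_i)=2^{-n/2}\sum_{\omega\in\{0,1\}^n}\ \prod_{i=1}^nu_{\omega_i}(x_i).
\end{equation}
Let $f_{<\omega}$ be the sum of the terms that precede $\omega$ lexicographically, and let $f^*=\max_\omega|f_{<\omega}|$.

\begin{proposition}\label{propdrift}
{\bf [Drift]} If $n\varepsilon\leq10^{-3}$ and $n|\gamma|\geq8$, then there is a set $X_0\subset\T^n$ such that
$$\int_{X_0}f^2\geq\frac15,\qquad f^*\geq\frac{n|\gamma|}{12}\,|f|\quad\mbox{on }X_0.$$
\end{proposition}
\begin{proof}
Let $g=(u_0\one_E+u_1\one_{E^c})/\sqrt2$ and $Z=\int g^2=1-\varepsilon/2$. Let $r=(h-g)/g$ where $g\neq0$, and $r=0$ elsewhere. We regard $x_1,\dots,x_n$ as independent random points with density $g^2/Z$. Since $(h-g)g=u_0u_1/2$ and $\int(h-g)^2=\varepsilon/2$, we have
$$\mathbb E\,r=0,\qquad\mathbb E\,r^2\leq\varepsilon,\qquad d:=\mathbb E(r\one_{E^c})=-\frac{\gamma}{2Z}.$$
Put $G(x)=\prod g(x_i)$ and $R_i=\prod_{j>i}(1+r(x_j))$. Then $f=GR_0$ almost surely, and
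$$\mathbb E(R_i-1)^2\leq(1+\varepsilon)^n-1\leq2n\varepsilon,\qquad\mathbb E\,R_i^2\leq2.$$

Given $x$, choose the word $\omega$ with $\omega_i=\one_{E^c}(x_i)$. A word precedes $\omega$ exactly when it first differs from $\omega$ at a place $i$ with $\omega_i=1$. Grouping the terms according to this place, we get
$$f_{<\omega}(x)=G(x)\sum_{i=1}^n(r\one_{E^c})(x_i)R_i=G(x)\,(nd+d\,\Sigma_1+\Sigma_2),$$
where
$$\Sigma_1=\sum_{i=1}^n(R_i-1),\qquad\Sigma_2=\sum_{i=1}^n\big((r\one_{E^c})(x_i)-d\big)R_i.$$
By the triangle inequality, $\mathbb E\,\Sigma_1^2\leq n^2\cdot2n\varepsilon$. The $i$-th term of $\Sigma_2$ has mean zero in $x_i$, and the later terms do not depend on $x_i$. So these terms are orthogonal and $\mathbb E\,\Sigma_2^2\leq2n\varepsilon$.

Let $X_0$ be the set where $G\neq0$, $|R_0-1|\leq\frac12$, $|\Sigma_1|\leq\frac n2$ and $|\Sigma_2|\leq1$. By Chebyshev's inequality its probability is at least $1-18n\varepsilon\geq0.98$. On $X_0$ we have $\frac12|G|\leq|f|\leq\frac32|G|$ and
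$$f^*\geq\Big(\frac{n|\gamma|}4-1\Big)|G|\geq\frac{n|\gamma|}{12}|f|.$$
Finally $\int_{X_0}f^2\geq\frac14\cdot0.98\,Z^n\geq\frac15$.
\end{proof}

The modulus of $f$ is far from constant, so we also need to know where its energy lies.

\begin{proposition}\label{propconc}
{\bf [Concentration]} Let $\sigma=1+\log\|h\|_\infty$ and $\mu=n\int h^2\log|h|$. For every $\Delta>0$,
$$\int_{\{|\log|f|-\mu|>\Delta\}}f^2\leq2e^{16}\exp\Big(-\frac{\Delta}{\sigma\sqrt n}\Big).$$
\end{proposition}
\begin{proof}
Note that $\sigma\geq1$. Consider $Y=\sigma^{-1}\log|h|$ under the probability $h^2\,dx$. We have $\mathbb E\,e^Y\leq e$ and $\mathbb E\,e^{-Y}=\int|h|^{2-1/\sigma}\leq1$. So $\mathbb E\,e^{|Y|}\leq4$, and $Y'=Y-\mathbb EY$ satisfies $\mathbb E\,e^{|Y'|}\leq16$. For $|s|\leq1$ we have $e^{sy}\leq1+sy+s^2e^{|y|}$, and therefore $\mathbb E\,e^{sY'}\leq1+16s^2$. Under $f^2\,dx$, the function $(\log|f|-\mu)/\sigma$ is a sum of $n$ independent copies of $Y'$. Apply Markov's inequality with $s=\pm n^{-1/2}$.
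\end{proof}

\begin{remark}\label{remmodel}
The model case is $u_0=\cos\theta\,e_0+\sin\theta\,e_1$, $u_1=-\sin\theta\,e_0+\cos\theta\,e_1$, where $e_0$ and $e_1$ are unit vectors supported in $E$ and $E^c$. Then $\varepsilon=2\sin^2\theta$ and $|\gamma|=\sin\theta\cos\theta$. We can take $n$ of order $\theta^{-2}$, and proposition \ref{propdrift} gains a factor of order $1/\theta$.
\end{remark}

\section{\label{divergence}Divergence theorems}
We return to a fixed wavelet system. We show that its packet series diverge as soon as some pairs of periodized packets behave as in remark \ref{remmodel}.

\begin{definition}\label{defpair}
Let $0<\theta<1$ and $C\geq1$. Two distinct positive integers $a,b$ form a \emph{$(\theta,C)$-pair} if $\|W_a\|_\infty,\|W_b\|_\infty\leq\theta^{-C}$ and there is a measurable set $E\subset\T$ with
$$\int_{E^c}W_a^2+\int_EW_b^2\leq C\theta^2,\qquad\Big|\int_EW_aW_b\Big|\geq\frac\theta C.$$
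\end{definition}

The definition is symmetric in $a$ and $b$, as one sees by replacing $E$ with $E^c$.

\begin{definition}\label{defdiv}
A wavelet system has the \emph{divergence property} if the following two statements hold.
\begin{enumerate}
\item The functions $f$ with $\sup_N|S_Nf|=\infty$ a.e.\ on $\R$ form a residual subset of the Banach space $C_0(\R)\cap L^2(\R)$, normed by $\|f\|_\infty+\|f\|_2$.
\item The functions $F$ with $\sup_N|s_NF|=\infty$ a.e.\ on $\T$ form a residual subset of $C(\T)$.
\end{enumerate}
\end{definition}

In the next three lemmas we assume that, for a fixed $C$, there are $(\theta,C)$-pairs with $\theta$ arbitrarily small. The letter $\theta$ denotes a sufficiently small number for which such a pair exists. The constants $c>0$ and those in the $O$ notation do not depend on $\theta$.

\begin{lemma}\label{lemflat}
There is $p\geq1$ such that $|W_p|$ is not a.e.\ constant on $\{W_p\neq0\}$.
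\end{lemma}
\begin{proof}
Let $a,b$ be a $(\theta,C)$-pair. Suppose that $|W_a|\in\{0,\alpha\}$ and $|W_b|\in\{0,\beta\}$ a.e., and let $O=\{W_aW_b\neq0\}$. Since $W_a\perp W_b$,
$$\frac\theta C\leq\alpha\beta\min(|O\cap E|,|O\cap E^c|)\leq\alpha^2|O\cap E^c|+\beta^2|O\cap E|\leq C\theta^2.$$
This is impossible for small $\theta$.
\end{proof}

We fix such a $p$. By a \emph{polynomial} on $\T^d$ we mean a finite real linear combination $P$ of the functions $W_\bn$. An \emph{interval} $I$ is a set of words that are consecutive, in the lexicographic order, among the words occurring in $P$. We denote by $P_I$ the sum of the corresponding terms.

\begin{lemma}\label{lempoly}
There are a polynomial $P$ on some $\T^d$ and a family $\mathcal I$ of intervals such that
$$\log\#\mathcal I=O(\theta^{-3}),\qquad\|(|P|-1)_+\|_2<\theta^5,$$
and $\max_{I\in\mathcal I}|P_I|>\theta^{-1/20}$ outside a set of measure less than $\theta$.
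\end{lemma}
\begin{proof}
\emph{Step 1: large partial sums.} Let $a<b$ be a $(\theta,C)$-pair. Define $f$ by (\ref{eqf}) with $u_0=W_a$, $u_1=W_b$ and $n=\lfloor10^{-3}C^{-1}\theta^{-2}\rfloor$. Then $\int f=0$, because $a,b\neq0$. Put $\Delta=\theta^{-3/2}$. In proposition \ref{propconc} we have $\sigma\sqrt n=O(\theta^{-1}\log(1/\theta))$, so the bound there is smaller than any power of $\theta$. Together with proposition \ref{propdrift}, this gives a set $X\subset\T^n$ with $\int_Xf^2\geq1/6$ on which
$$f^*\geq c\,\theta^{-1}|f|,\qquad|\log|f|-\mu|\leq\Delta.$$
Also, $f^\flat=f\one_{\{\log|f|\leq\mu+\Delta\}}$ satisfies $\|f-f^\flat\|_2\leq\theta^6$.

\emph{Step 2: an auxiliary factor.} On $X$ the function $|f|$ may be much smaller than $\|f^\flat\|_\infty$. We compensate for this with additional variables. Under the probability $W_p^2\,dx$, the function $\log|W_p|$ has a finite mean $\mu_0$ and a finite variance $\sigma_0^2>0$. Let $m=\lceil(2\Delta/\sigma_0)^2\rceil$, and on $\T^m$ define
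$$H(y)=\prod_{i=1}^mW_p(y_i),\qquad H^\flat=H\one_{\{\log|H|\leq m\mu_0\}},$$
$$Y=\{\sigma_0\sqrt m\leq\log|H|-m\mu_0\leq2\sigma_0\sqrt m\}.$$
The central limit theorem under $H^2\,dy$ gives $\ip{H^\flat}{H}\geq1/3$ and $\int_YH^2\geq1/10$. By proposition \ref{propbasis} there is a polynomial $H'$ on $\T^m$ with $\|H'-H^\flat\|_2\leq\theta^6$, in which the word $(p,\dots,p)$ has the coefficient $\ip{H^\flat}{H}$.

On $Y\times X$ we have
$$|H(y)f(x)|\geq e^{m\mu_0+\mu+\Delta}\geq\|H^\flat\|_\infty\|f^\flat\|_\infty,$$
and the values of $\log|H(y)f(x)|$ lie in an interval of length at most $5\Delta$. The integral of $H(y)^2f(x)^2$ over $Y\times X$ is at least $1/60$. Cutting that interval into pieces of length one, we find a number $\lambda\geq\|H^\flat\|_\infty\|f^\flat\|_\infty$ and a set $\Omega\subset Y\times X$ with
$$|H(y)f(x)|\geq\lambda\quad\mbox{on }\Omega,\qquad\lambda^2|\Omega|\geq c\,\theta^{3/2}.$$
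Moreover $\log\lambda\leq\log(\|H\|_\infty\|f\|_\infty)=O(\theta^{-3})$.

\emph{Step 3: independent copies.} Let $Q=\lceil\lambda^2\theta^{-7/4}\rceil$. Since $\lambda^2\geq c\,\theta^{3/2}$, we have $Q\leq2\lambda^2\theta^{-7/4}$. On $(\T^{m+n})^Q$, with the variables in the order $y^1,x^1,\dots,y^Q,x^Q$, put
$$P=\frac{\theta^{15/16}}{\lambda}\sum_{q=1}^QH'(y^q)f(x^q).$$
This is a polynomial because $W_0=1$. The words of its $q$-th summand have the letter $0$ outside the $q$-th block.

Consider the words of $P$ that begin with $q-1$ blocks of zeros followed by $m$ letters $p$. They are consecutive, and they all belong to the $q$-th summand because $p\neq0$. So for each $q$ and each $\omega\in\{0,1\}^n$ there is an interval $I$ with
$$P_I=\frac{\theta^{15/16}}{\lambda}\ip{H^\flat}{H}H(y^q)f_{<\omega}(x^q).$$
Let $\mathcal I$ be the family of these intervals. Then $\log\#\mathcal I\leq\log(2^nQ)=O(\theta^{-3})$. If $(y^q,x^q)\in\Omega$ for some $q$, then $\max_I|P_I|\geq c\,\theta^{-1/16}>\theta^{-1/20}$. The remaining points form a set of measure $(1-|\Omega|)^Q\leq\exp(-c\,\theta^{-1/4})<\theta$.

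\emph{Step 4: the size of $P$.} Write $H'(y)f(x)=B+e$, where $B$ is $H^\flat(y)f^\flat(x)$ minus its mean. Both $B$ and $e$ have mean zero, and
$$\|B\|_\infty\leq2\lambda,\qquad\|B\|_2\leq1,\qquad\|e\|_2\leq2\theta^6.$$
Accordingly $P=P_B+P_e$. We have $Q\theta^{15/8}\lambda^{-2}\leq2\theta^{1/8}\leq1$, so independence gives $\|P_e\|_2\leq2\theta^6$. The function $P_B$ has variance at most $2\theta^{1/8}$, and its independent summands are bounded by $2\theta^{15/16}$. By theorem \ref{thineq}(ii),
$$|\{|P_B|>t\}|\leq2\exp(-t\,\theta^{-1/8}/6),\quad(t\geq1).$$
Hence $\|(|P_B|-1)_+\|_2\leq\theta^6$, and $\|(|P|-1)_+\|_2\leq3\theta^6<\theta^5$.
\end{proof}

\begin{lemma}\label{lemcont}
For every $L>0$ there is $F\in C(\T)$ with $\|F\|_\infty\leq1$ such that $\sup_N|s_NF|>L$ outside a set of measure less than $1/L$.
\end{lemma}
\begin{proof}
Take $P$ and $\mathcal I$ from lemma \ref{lempoly}. Replace each $W_\bn$ by $W_{N_\ell(\bn)}$, to obtain functions $P^\ell$ and $P^\ell_I$ on $\T$. By proposition \ref{propindep}, for large $\ell$ we still have $\|(|P^\ell|-1)_+\|_2<\theta^5$, and $\max_I|P_I^\ell|>\theta^{-1/20}$ outside a set of measure less than $\theta$. For large $\ell$ the map $N_\ell$ also preserves the order. So there is a set $\mathcal N$ of at most $2\#\mathcal I$ integers such that each $P_I^\ell$ is a difference of two sums $s_NP^\ell$ with $N\in\mathcal N$.

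Truncate $P^\ell$ to $[-1,1]$ and take a Fej\'er mean. This gives $F\in C(\T)$ with $\|F\|_\infty\leq1$ and $\|F-P^\ell\|_2<\theta^5$. By theorem \ref{thineq}(i),
$$\Big\|\max_{N\in\mathcal N}|s_N(F-P^\ell)|\Big\|_2=O(\theta^{2}).$$
Therefore $\sup_N|s_NF|>\frac12\theta^{-1/20}-1$ outside a set of measure $\theta+O(\theta^4)$. Take $\theta$ small.
\end{proof}

\begin{theorem}\label{thcriterion}
Suppose that, for some $C$, a wavelet system has $(\theta,C)$-pairs with $\theta$ arbitrarily small. Then it has the divergence property.
\end{theorem}
\begin{proof}
We first transfer lemma \ref{lemcont} to the line. Fix a positive integer $R$ and a continuous compactly supported $\chi$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-R-1,R+1]$. Given $L$, take $F$ from the lemma and put
$$G_j(x)=\chi(x)F(A^jx),\qquad F_j(y)=\chi(A^{-j}y)F(y).$$
The norm of $G_j$ in $C_0\cap L^2$ is at most that of $\chi$. By theorem \ref{thknown}(i),
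$$S_{A^jN}G_j(x)=(S_NF_j)(A^jx).$$
For fixed $n$, the coefficients $\ip{F_j}{w_n(\cdot-k)}$ are bounded by $\|w_n\|_1$. As $j\to\infty$ they converge to $\ip{F}{W_n}$, uniformly for $|k|\leq A^j(R+\frac12)$. Since $w_n\in L^1$, it follows that for fixed $N$ the integral of $|S_NF_j-s_NF|$ over a unit interval in $[-A^jR,A^jR]$ tends to $0$, uniformly in the interval. In lemma \ref{lemcont} the supremum may be restricted to finitely many $N$. So, for large $j$,
\begin{equation}\label{eqline}
|\{x\in[-R,R]\,:\,\sup_N|S_NG_j(x)|\leq L/2\}|<3R/L.
\end{equation}

For a positive integer $m$, let $O_{R,m}$ be the set of $f\in C_0\cap L^2$ such that $\sup_N|S_Nf|>m$ on $[-R,R]$ outside a set of measure less than $1/m$. This set is open, because finitely many $N$ suffice and each $S_N$ is continuous on $L^2$.

To see that it is dense, take any $f$. Multiplying $G_j$ in (\ref{eqline}) by a small constant and taking $L$ large, we find $G$ of arbitrarily small norm with $\sup_N|S_NG|>8Rm^2$ on $[-R,R]$ outside a set of measure less than $1/(2m)$. At a point $x$ where this inequality holds, the numbers $\tau\in[0,1]$ with $\sup_N|S_N(f+\tau G)(x)|\leq m$ form a set of measure at most $1/(4Rm)$. By Fubini's theorem, $f+\tau G\in O_{R,m}$ for some $\tau\in[0,1]$.

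The intersection of all the sets $O_{R,m}$ is therefore residual, which is the first statement of definition \ref{defdiv}. The same argument in $C(\T)$, with lemma \ref{lemcont} in place of (\ref{eqline}), gives the second.
\end{proof}

\section{\label{wavelets}Wavelets with the divergence property}
It remains to find wavelets to which theorem \ref{thcriterion} applies. In the dyadic case we start from two packets that are almost disjointly supported and are almost translates of each other. We then rotate one towards the other by a change of phase. For $\delta\in\R$ define
$$K_\delta F(x)=\tfrac12\big(F(x+\delta)-F(x-\delta)\big),\quad(F\in L^2(\T)).$$
This operator is real and skew-adjoint, and has norm at most $1$ on $L^2$ and on $L^\infty$. The unitary operator $e^{\theta K_\delta}$ multiplies the $q$-th Fourier coefficient by $e^{i\theta\sin2\pi q\delta}$.

\begin{lemma}\label{lemrot}
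Let $0<\theta\leq1/20$, and let $U,V$ be real unit vectors in $L^2(\T)$ with
$$\int|UV|\leq\theta^2,\qquad|\ip{K_\delta U}{V}|\geq\tfrac12.$$
Then $u=e^{\theta K_\delta}U$, $v=e^{\theta K_\delta}V$ and $E=\{|U|\geq|V|\}$ satisfy
$$\int_{E^c}u^2+\int_Ev^2\leq8\theta^2,\qquad\Big|\int_Euv\Big|\geq\frac\theta4.$$
\end{lemma}
\begin{proof}
The functions $U\one_{E^c}$, $V\one_E$, $u-U$ and $v-V$ all have norm at most $\theta$. This gives the first inequality. Next,
$$\int_Euv=\int U(v-V)-\int_{E^c}U(v-V)+\int_EUV+\int_E(u-U)V+\int_E(u-U)(v-V).$$
Each of the last four terms has modulus at most $\theta^2$. The first differs from $\theta\ip{U}{K_\delta V}$ by at most $\theta^2/2$. So $|\int_Euv|\geq\theta/2-5\theta^2\geq\theta/4$.
\end{proof}

\begin{theorem}\label{thband}
For every integer $s\geq2$ there is a wavelet system $(\varphi,\psi)$ with dilation $2$ which has the divergence property, whose filters are related by (\ref{equsual}), and such that $\widehat\varphi$ and $\widehat\psi$ are compactly supported functions of class $C^s$. In particular $\varphi$, $\psi$ and all their derivatives are $O(|x|^{-s})$.
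\end{theorem}
\begin{proof}
For an integer $k\geq3$ put
$$D=2^{k-1}-1,\qquad\ell=3k+5,\qquad r=2^{-2k-4},\qquad\rho=(2D+1)(3/4)^D.$$
We fix $k$ so large that
\begin{equation}\label{eqrho}
\rho^{1/2}\,2^{2\ell s}\leq\tfrac12.
\end{equation}
Let $\Lambda$ be the set of odd integers $\kappa$ with $|\kappa|<2^{k-1}$, and $\Lambda^*$ the set of odd integers with $2^{k-1}<|\kappa|<2^k$. Each of them is a complete set of odd residues modulo $2^k$. Let
$$u(x)=c_D\cos^D(2\pi x)=\sum_{\kappa\in\Lambda}\alpha_\kappa e^{2\pi i\kappa x},$$
with $c_D>0$ chosen so that $\|u\|_2=1$. Then $\alpha_\kappa=\alpha_{-\kappa}>0$ and $c_D^2=4^D/\binom{2D}{D}\leq2D+1$.

\emph{Step 1: the modulus of the filter.} For odd $q$ and $1\leq j\leq k$, let $p_j(q)$ be the sum of $\alpha_\kappa^2$ over the $\kappa\in\Lambda$ with $\kappa\equiv q\pmod{2^j}$. Thus $p_1=1$, $p_2=\frac12$, and $p_k(\kappa)=\alpha_\kappa^2$ on $\Lambda$. Define $m$ on $2^{-k}\Z$ by $m=1$ on $\Z$, $m=0$ on $\frac12+\Z$, and
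$$m(q/2^j)=\big(p_j(q)/p_{j-1}(q)\big)^{1/2},\quad(q\mbox{ odd},\ 2\leq j\leq k).$$
This function is even, has period $1$, and satisfies
\begin{equation}\label{eqqmf}
m(t)^2+m(t+\tfrac12)^2=1.
\end{equation}

We extend $m$ so that it is the Shannon filter away from $2^{-k}\Z$. Let $g(t)=0$ if $\operatorname{dist}(t,\Z)<\frac14$, and $g(t)=\pi/2$ otherwise. Take a smooth even $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$. If $t_0$ is a point of $2^{-k}\Z$ nearest to $t$, put
$$m(t)=\cos\big(\chi(t-t_0)\arccos m(t_0)+(1-\chi(t-t_0))g(t)\big).$$
Then $m$ is smooth, even, nonnegative and periodic. It satisfies (\ref{eqqmf}) and is positive on $[-\frac14,\frac14]$. It is constant within distance $r$ of each point of $2^{-k}\Z$. It equals $1$ within distance $2^{-k-1}$ of $\Z$, and $0$ within the same distance of $\frac12+\Z$.

The product $\prod_{j\geq1}m(t/2^j)$ vanishes for $|t|>2^{k-2}$. Indeed, choose $j\geq k$ with $\frac14<|t|/2^j\leq\frac12$. If $m(t/2^j)\neq0$, then $t/2^j$ is within $2r$ of a point $q/2^i$ with $q$ odd and $2\leq i\leq k$. In that case $t/2^{j-i+1}$ is within $2^kr$ of $q/2$, and $m$ vanishes there.

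\emph{Step 2: the phase of the filter.} For odd $J\geq1$ put
$$\theta_J=\rho^{J/2},\qquad\delta_J=\sum_{i=0}^{J-1}2^{-\ell i-2},\qquad L_J=2^{\ell(2J-1)}.$$
Note that $L_J\delta_J\in\Z$. Let $\zeta$ be smooth and even, equal to $1$ on $\{\frac12\leq|z|\leq2^k\}$ and supported in $\{\frac14\leq|z|\leq2^{k+1}\}$. Define a function $\beta$ of period $1$ by
$$\beta\Big(\frac{\kappa+y}{2^{k+2}}\Big)=\sum_{J\ \mathrm{odd}}\theta_J\,\zeta(2^{\ell J}y)\sin(2\pi L_J\delta_Jy),\quad(\kappa\in\Lambda^*,\ |y|\leq\tfrac12),$$
and $\beta=0$ on the rest of $[-\frac12,\frac12]$. The terms of the series have disjoint supports, contained in $\{|y|\leq r\}$. The $J$-th term has $C^s$ norm $O(\theta_J2^{2\ell Js})$, which is $O(2^{-J})$ by (\ref{eqrho}). So $\beta$ is an odd function of class $C^s$.

Put $m_0=me^{i\beta}$ and define $m_1$ by (\ref{equsual}). Theorem \ref{thknown}(ii) gives $\varphi$ and $\psi$, and they are real because $m_0(-t)=\overline{m_0(t)}$. Since $m_0=1$ near $0$, the product defining $\widehat\varphi$ is locally finite. By step 1, $\widehat\varphi$ and $\widehat\psi$ are compactly supported and of class $C^s$. Thus $(\varphi,\psi)$ is a wavelet system.

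\emph{Step 3: two packets.} Fix an odd $J$, write $\theta,\delta,L$ for $\theta_J,\delta_J,L_J$, and let
$$a=\sum_{i=0}^{J-1}2^{\ell i}+(1+2^k)L,\qquad b=3\sum_{i=0}^{J-1}2^{\ell i}+(1+2^k)L.$$
We compute $\widehat w_a(q)$ and $\widehat w_b(q)$ from (\ref{eqproduct}) at the distinct integers
\begin{equation}\label{eqq}
q=\sum_{i=0}^{2J-1}\kappa_i2^{\ell i},\qquad\kappa_0,\dots,\kappa_{J-1}\in\Lambda,\quad\kappa_{2J-1}\in\Lambda^*,
\end{equation}
where $\kappa_i=0$ for $J\leq i<2J-1$. Group the factors of (\ref{eqproduct}) into blocks. For $i<2J-1$, block $i$ consists of the factors with index $\ell i+j$, $1\leq j\leq\ell$. The last block, $i=2J-1$, contains all $j\geq1$. Modulo $1$, the $j$-th factor of block $i$ is evaluated at
$$t_{ij}=\frac{\kappa_i+y_i}{2^j},\qquad y_i=\sum_{i'<i}\kappa_{i'}2^{\ell(i'-i)},\qquad|y_i|\leq r.$$

We begin with the moduli. A block with $\kappa_i=0$ has only zero digits and contributes $1$. Let $\kappa_i$ be odd. The first digit of the block is $1$, and $|m_1(t_{i1})|=1$. We have $|m_0(t_{i2})|=|m_1(t_{i2})|=2^{-1/2}$, so the second digit does not affect the modulus. The factors with $2\leq j\leq k$ therefore give $p_k(\kappa_i)^{1/2}$.

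For $k<j\leq2k+1$ the point $\kappa_i/2^j$ is at distance at least $8r$ from $2^{-k}\Z$, and for $j>2k+1$ we have $|t_{ij}|\leq2^{-k-1}$. So for $j>k$, $m(t_{ij})$ is $1$ or $0$ according as $|\kappa_i|/2^j$ is less or greater than $\frac14$. The second case occurs only for $j=k+1$ in the last block, and there the digit is $1$. All other digits with $j>k$ are $0$. Hence every factor with $j>k$ has modulus $1$, and
$$|\widehat w_a(q)|=|\widehat w_b(q)|=p_k(\kappa_{2J-1})^{1/2}\prod_{i<J}\alpha_{\kappa_i}.$$
The squares of these numbers add up to $1$. So $W_a$ and $W_b$ have no frequencies other than (\ref{eqq}).

We turn to the phases. The exponentials in (\ref{equsual}) contribute $e^{-2\pi iq\tau_n}$ to $\widehat w_n(q)$, where $\tau_n=\sum_jd_j2^{-j}$, and we have $\tau_b-\tau_a=\delta$. With the exception of $t_{2J-1,k+2}$, each $t_{ij}$ is within $r$ of $2^{-k-1}\Z$ or belongs to $[-\frac18,\frac18]$. The first alternative holds whenever the digit is $1$, and then it also holds for $t_{ij}+\frac12$. The function $\beta$ vanishes at all such points. At the exceptional point, $2^{\ell J}y_{2J-1}=\kappa_{J-1}+y_{J-1}$ lies in the set where $\zeta=1$, and $Ly_{2J-1}=q-\kappa_{2J-1}L$. So $\beta$ takes the value $\theta\sin2\pi q\delta$ there.

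Let $u^*(x)=\sum_{\kappa\in\Lambda^*}p_k(\kappa)^{1/2}e^{2\pi i\kappa x}$, a real unit vector. We have proved that $W_a=e^{\theta K_\delta}U$ and $W_b=e^{\theta K_\delta}V$, where
$$U(x+\tau_a)=u^*(Lx)\prod_{i<J}u(2^{\ell i}x),\qquad V(x)=U(x-\delta).$$

\emph{Step 4: the estimates.} For $i<J$ we have $2^{\ell i}\delta\equiv\frac14+\eta_i\pmod1$ with $0\leq\eta_i\leq2^{-\ell}$. For every $z$,
$$|\cos(2\pi z)\cos(2\pi(z-\tfrac14-\eta_i))|\leq\tfrac12(1+\sin2\pi\eta_i)\leq\tfrac34.$$
So $|u(z)u(z-\frac14-\eta_i)|\leq\rho$. Since $L\delta\in\Z$, it follows that $\int|UV|\leq\rho^J=\theta^2$. By Parseval's identity,
$$\ip{U(\cdot+\delta)}{U(\cdot-\delta)}=\prod_{i<J}\Big(-\sum_{\kappa\in\Lambda}\alpha_\kappa^2\cos4\pi\kappa\eta_i\Big)<0,$$
because all the cosines are positive and $J$ is odd. Hence $\ip{K_\delta U}{V}\leq-\frac12$. Finally, $W_a$ and $W_b$ are unit vectors with $2^{(k-1)(J+1)}$ frequencies, so they are bounded by $2^{kJ}\leq\theta^{-1}$.

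By lemma \ref{lemrot}, $a$ and $b$ form a $(\theta_J,8)$-pair. Since $\theta_J\to0$, theorem \ref{thcriterion} applies.
\end{proof}

If we ask less of the decay of the wavelet, the multiresolution analysis can be prescribed.

\begin{theorem}\label{thevery}
Let $(\varphi,\psi)$ be any wavelet system with dilation $2$, and let $0<\eta<1$. There are real numbers $c_k$ with $\sum|c_k|<\eta$ such that $\varphi$ and
$$\widetilde\psi=\psi+\sum_{k\in\Z}c_k\psi(\cdot-k)$$
form a wavelet system with the divergence property.
\end{theorem}
\begin{proof}
Let $\nu$ be a unimodular function on $\T$ with real summable Fourier coefficients. Replacing $\widehat\psi$ by $\nu\widehat\psi$ gives a new wavelet system with the same $\varphi$, in which $m_1(t)$ is replaced by $m_1(t)\nu(2t)$. We use a product of factors of the form
$$\nu_{j,\delta,\theta}(t)=\exp\big(i\theta\sin(2^j\pi\delta t)\sin^2(2^{j-2}\pi t)\big),\quad(j\geq3,\ \delta\in2^{1-j}\Z,\ \theta>0).$$
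The exponent has norm at most $\theta$ in the Wiener algebra. We keep the sum of all the numbers $\theta$ below $\log(1+\eta)$. Then the product converges in that algebra, and its distance from $1$ is less than $\eta$.

For an integer $q$ and $i<j$ we have $\nu_{j,\delta,\theta}(q/2^{i-1})=1$. For odd $q$ we have $\nu_{j,\delta,\theta}(q/2^{j-1})=e^{i\theta\sin2\pi q\delta}$. If $n$ is odd then $W_n$ has only odd frequencies, because $m_1(0)=0$. By (\ref{eqproduct}), the factor $\nu_{j,\delta,\theta}$ therefore acts as follows:
\begin{equation}\label{eqeffect}
W_n\mapsto W_n\quad(n<2^{j-1}),\qquad W_n\mapsto e^{\theta K_\delta}W_n\quad(n\mbox{ odd},\ 2^{j-1}\leq n<2^j).
\end{equation}

The filters have real coefficients and the matrix $(m_i(\pm\frac14))_{i,\pm}$ is unitary. So $m_1(\frac14)=\pm i\,m_0(\frac14)$, and (\ref{eqproduct}) gives $W_7=\pm W_5(\cdot-\frac14)$. Put $u=W_5$ and $v=u(\cdot-\frac14)$. Then $u(\cdot+\frac14)=-v$, $K_{1/4}u=-v$ and $K_{1/4}v=u$.

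We may assume that $\int|uv|<1$. Otherwise $|u|=|v|$ a.e., and we first apply $\nu_{3,1/4,\theta}$ with a small $\theta$. It replaces $u,v$ by $u\cos\theta-v\sin\theta$ and $u\sin\theta+v\cos\theta$, whose squares differ by the nonzero function $2uv\sin2\theta$. Fix $\rho$ with $\int|uv|<\rho<1$. All later factors will have $j\geq4$, so they do not change $W_1$, $W_5$ or $W_7$.

Suppose that finitely many factors have been applied, and consider the resulting system. Choose a large odd $J$ and put $\theta=\rho^{J/2}$. For a large $\ell$ let
$$a=2^{\ell J}+5\sum_{i=0}^{J-1}2^{\ell i},\qquad b=2^{\ell J}+7\sum_{i=0}^{J-1}2^{\ell i},\qquad\delta=\sum_{i=0}^{J-1}2^{-\ell i-2}.$$
By proposition \ref{propindep}, up to errors that tend to $0$ in $L^2$ as $\ell\to\infty$,
$$W_a(x)=W_1(2^{\ell J}x)\prod_{i<J}u(2^{\ell i}x),\qquad W_b(x)=\pm W_1(2^{\ell J}x)\prod_{i<J}v(2^{\ell i}x).$$
Hence $\int|W_aW_b|\to(\int|uv|)^J<\theta^2$. Also $2^{\ell J}\delta\in\Z$, and $2^{\ell i}\delta\to\frac14$ modulo $1$ for $i<J$. So in the limit the substitution $x\mapsto x-\delta$ turns each factor $u$ into $v$, and $x\mapsto x+\delta$ turns it into $-v$. Since $J$ is odd, $|\ip{K_\delta W_a}{W_b}|\to1$.

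The norms $\|w_1\|_*$, $\|w_5\|_*$ and $\|w_7\|_*$ stay bounded during the construction, because every partial product has Wiener norm at most $2$. So proposition \ref{proprefine} gives $\|W_a\|_\infty,\|W_b\|_\infty\leq C_0^{J+1}$, where $C_0$ does not depend on $J$, on $\ell$, or on the stage.

We now apply $\nu_{\ell J+1,\delta,\theta}$ with $\ell$ large. By (\ref{eqeffect}) and lemma \ref{lemrot}, $a$ and $b$ become a $(\theta,C)$-pair, with $C$ depending only on $C_0$ and $\rho$. By (\ref{eqeffect}) again, the pairs obtained at the earlier stages are unchanged. Repeat this with $J$ tending to infinity fast enough. Each $W_n$ is changed only finitely many times, so the limiting system has all these pairs, and theorem \ref{thcriterion} applies.
\end{proof}

\begin{remark}
Theorem \ref{thevery} covers the Haar, Daubechies, Meyer and Battle--Lemari\'e wavelets. If $\psi$ has bounded continuous derivatives up to some order, so does $\widetilde\psi$. The spaces $V_j$ are not changed, and neither are their local trace functions. In particular the Haar multiresolution analysis carries both the Walsh system and packets with the divergence property. So almost everywhere convergence is not a property of the multiresolution analysis.
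\end{remark}

With a larger dilation there is room for two disjointly supported wavelets, and finite filters suffice.

\begin{theorem}\label{thcompact}
Let $(\varphi,\psi)$ be a wavelet system with dilation $2$, with $\varphi$ and $\psi$ compactly supported and of class $C^r$, $r\geq1$. For every sufficiently large $k$ there is a wavelet system with dilation $A=2^k$ and the same scaling function $\varphi$, consisting of compactly supported $C^r$ functions, which has the divergence property.
\end{theorem}
\begin{proof}
The function $\varphi$ and the $A-1$ functions $2^{j/2}\psi(2^jx-i)$, $0\leq j<k$, $0\leq i<2^j$, form a wavelet system with dilation $A$. Two of its members are $e_1(x)=2^{(k-1)/2}\psi(2^{k-1}x)$ and $e_2(x)=e_1(x-\frac12)$. For large $k$ the sets $\operatorname{supp}e_1+\Z$ and $\operatorname{supp}e_2+\Z$ are disjoint.

Let $T$ be the translation by $1$, acting on functions or on sequences, and let $T_\pm=(T\pm T^{-1})/2$. We replace $e_1$ and $e_2$ by
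$$\psi^1=T_+e_1+T_-e_2,\qquad\psi^2=T_-e_1+T_+e_2,$$
and number the other wavelets arbitrarily. On the Fourier side this is multiplication by the unitary matrix with $\cos2\pi t$ on the diagonal and $-i\sin2\pi t$ off it. So we obtain a compactly supported $C^r$ wavelet system.

Its periodized packets are of class $C^1$, and $W_1$ is not constant. By proposition \ref{propbasis} there is $p$ with $\int W_pW_1'\neq0$. For large $\ell$ put $\theta=A^{-\ell}$, $a=p+A^\ell$ and $b=1+2A^\ell$. Proposition \ref{proprefine} gives
\begin{align*}
W_a(x)&=\sum_j(T_+h_p)(j)\,e_1(A^\ell x-j)+\sum_j(T_-h_p)(j)\,e_2(A^\ell x-j),\\
W_b(x)&=\sum_j(T_-h_1)(j)\,e_1(A^\ell x-j)+\sum_j(T_+h_1)(j)\,e_2(A^\ell x-j).
\end{align*}
For $n\in\{p,1\}$ the sequence $h_n$ has period $A^\ell$, and its integral formula shows that, uniformly in $j$,
$$(T_+h_n)(j)=W_n(j\theta)+O(\theta),\qquad(T_-h_n)(j)=-\theta\,W_n'(j\theta)+o(\theta).$$
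Let $E=\{x\,:\,A^\ell x\in\operatorname{supp}e_1+\Z\}$. The sums involving $e_1$ are supported in $E$, and those involving $e_2$ in $E^c$. Since the integer translates of $e_1$ and $e_2$ are orthonormal,
\begin{align*}
\int_{E^c}W_a^2+\int_EW_b^2&=\theta\sum_{0\le j<A^\ell}\big((T_-h_p)(j)^2+(T_-h_1)(j)^2\big)=O(\theta^2),\\
\int_EW_aW_b&=\theta\sum_{0\le j<A^\ell}(T_+h_p)(j)(T_-h_1)(j)=-\theta\int W_pW_1'+o(\theta).
\end{align*}
The functions $W_a$ and $W_b$ are bounded uniformly in $\ell$. So $a$ and $b$ form a $(\theta,C)$-pair with $C$ independent of $\ell$, and theorem \ref{thcriterion} applies.
\end{proof}

\end{document}
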